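\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\SF}{\mathcal{F}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Nodal divisors]{Nodal divisors and representations of the fundamental group}
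\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be an irreducible normal crossing divisor on a smooth complex
projective variety $X$ with torsion-free N\'eron--Severi group, and let
$\delta$ be the degree of its singular locus. Assume $r=2$ and $D^2>0$, or
$r=3$ and $D^2>\frac43\delta$. We show that $\pi_1(X-D)$ can have an
irreducible $GL(r)$ representation only if $\pi_1(X)$ has an irreducible
$PGL(r)$ representation, and we give a partial extension to all ranks. The
constant $\frac43$ is optimal: we construct a simply connected surface with
Picard group $\ZZ$ and an irreducible nodal curve with $D^2=\frac43\delta$
whose complement has a spherical braid group as fundamental group. The
unitary statement with no inequality, asserted by G\'omez and Ramadas for
$\NS(X)\cong\ZZ$ and $r\le3$, turns out to be false for every $r\ge3$.
\end{abstract}

\maketitle

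\section*{Introduction}

Let $D$ be an irreducible normal crossing divisor on a smooth complex
projective variety $X$ of dimension $n\ge2$. Put $\Gamma=\pi_1(X-D)$, and let
$N$ be the kernel of the surjection $\Gamma\to\pi_1(X)$. It is generated by
the conjugates of a small loop $\lambda$ around $D$. We call these
conjugates, and their images in quotients of $\Gamma$, \emph{meridians}. Fix
an ample class $H$. We write $D^2$ for $D^2H^{n-2}$, and $\delta$ for the
$H$-degree of the singular locus of $D$. On a surface, $\delta$ is the number
of nodes.

Nori \cite[prop.~3.27]{No} showed that $N$ is abelian when $D^2>2\delta$.
G\'omez and Ramadas replaced this inequality by a condition on the
N\'eron--Severi group. Their main theorem \cite[thm~1.5]{G-R} is the
following assertion for $r=2,3$.
\begin{itemize}
\item[$(*_r)$] If $\NS(X)\cong\ZZ$ and $\Gamma$ has an irreducible $U(r)$
representation, then $\pi_1(X)$ has an irreducible $PU(r)$ representation.
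\end{itemize}
They also treat $GL(2)$, for a smooth curve on a surface
\cite[thm~2.2]{G-R}.

We settle $(*_r)$ for all $r\ge2$: it is true for $r=2$ and false for every
$r\ge3$ (theorem \ref{false}). In particular \cite[thm~1.5]{G-R} needs a
correction in rank three. We explain in section \ref{examples} that its proof
omits a contribution of the nodes to the second Chern character. Our main
example is a \emph{simply connected} surface with $\Pic(X)\cong\ZZ$ on which
$D^2=\frac43\delta$ and $\Gamma$ is the braid group of five points on the
sphere.

To obtain the correct statement, we assume
\begin{equation}\label{assumption}
D^2>\Big(2-\frac{4}{r(r-1)}\Big)\delta .
\end{equation}
This is weaker than Nori's inequality. For $r=2$ it says $D^2>0$, which is
automatic if $\NS(X)\cong\ZZ$. For $r=3$ it says $D^2>\frac43\delta$. Under
(\ref{assumption}) we prove the assertion for $r\le3$, for general linear as
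well as unitary representations, and for any torsion-free $\NS(X)$ (theorem
\ref{main}). By the example, the inequality in rank three is the best
possible. For arbitrary $r$ we prove it for unitary representations with
irreducible symmetric square, for instance those with dense image. We do not
determine the best constant for $r\ge4$.

The positive results have two ingredients. One is a connectedness argument
going back to Abhyankar \cite{A} (see also \cite{Fu}). It suffices in rank
two, where similar reasoning occurs in \cite{C-S}. The other is Mochizuki's
Bogomolov--Gieseker inequality for filtered local systems \cite{Mo}.
Inequalities of this kind are used in \cite{G-R} and, with varying weights,
in \cite{P}. We apply it to the symmetric square of the representation, with
weights for which every node contributes positively.

\section{Non-existence of irreducible representations}\label{positive}

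We use the Lefschetz theorem in the following form \cite[II.1.2, II.5.1]{G-M}:
a general hyperplane section of a smooth connected quasi-projective variety
of dimension at least three has the same fundamental group. Cutting $X$ by
general members of $|mH|$, $m\gg0$, therefore preserves $\Gamma$, $N$ and the
condition (\ref{assumption}). So in the proofs of lemma \ref{connected} and
of the propositions of this section we take $X$ to be a surface and $D$ an
irreducible nodal curve. A matrix is called \emph{regular} if it has a cyclic
vector.

\begin{lemma}\label{connected}
Assume $D^2>0$.
\begin{itemize}
\item[(a)] In a finite quotient of $\Gamma$, any two meridians are joined by
a chain of meridians in which consecutive terms commute.
\item[(b)] If $\rho:\Gamma\to GL(r)$ is a representation and $\rho(\lambda)$
is regular, then $\rho(N)$ is abelian.
\end{itemize}
\end{lemma}

\begin{proof}
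(a) Let $f:Y\to X$ be the corresponding normal Galois cover. The inertia
group of each component of $f^{-1}(D)$ has a distinguished generator. It is a
meridian, and all meridians arise in this way. The local fundamental groups
of $X-D$ are abelian, so components that meet give commuting meridians.
Finally, $f^*D$ is nef and big, so its support is connected by the Hodge
index theorem.

(b) Suppose that two meridians $g,g'\in\rho(\Gamma)$ do not commute, and let
$w$ be a cyclic vector of $g$. Take a finitely generated subring of $\CC$
over which $\rho$ and $w$ are defined, and in which
$\det(w,gw,\dots,g^{r-1}w)$ and some entry of $gg'-g'g$ are units. Reducing
modulo a maximal ideal, we get a finite quotient of $\Gamma$ in which the
meridians are regular and do not all commute. The centralizer of a regular
matrix is commutative, so commutation is transitive on these meridians. This
contradicts (a).
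\end{proof}

By a filtration of a vector space we mean an increasing filtration $F$
indexed by the real numbers. A diagonalizable endomorphism $A$ with real
eigenvalues \emph{splits} $F$ if $F_a=\bigoplus_{b\le a}\ker(A-b)$. Any two
filtrations $F,F'$ can be split by commuting endomorphisms $A,A'$, and we put
$$
\langle F,F'\rangle=\tr(AA')=\sum_{a,b}ab\,
\dim\operatorname{Gr}^F_a\operatorname{Gr}^{F'}_b .
$$

Let $D'=\sum D_i$ be a simple normal crossing divisor on a smooth projective
surface $X'$. Take an irreducible local system on $X'-D'$ and, for each $i$, a
filtration $F^i$ by local subsystems on the complement of $D'$ in a tubular
neighborhood of $D_i$. This is a stable filtered local system. If the $F^i$
are split by traceless endomorphisms, its first parabolic Chern class is
zero, and Mochizuki's inequality \cite[thm~1.6, prop.~1.7, cor.~6.8]{Mo}
reads
\begin{equation}\label{BG}
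2\operatorname{par-ch}_2=\sum_i\langle F^i,F^i\rangle D_i^2
+2\sum_{i<j}\ \sum_{p\in D_i\cap D_j}\langle F^i,F^j\rangle_p\le0 .
\end{equation}

\begin{proposition}\label{inequality}
Let $G$ be a quotient of $\Gamma$ and $U$ an irreducible representation of
$G$. Suppose that to each meridian $g\in G$ is attached a filtration $F^g$ of
$U$, split by a non-zero traceless endomorphism, with $F^{hgh^{-1}}=hF^g$ for
all $h\in G$. If
$$
\langle F^g,F^{g'}\rangle\ge\epsilon\,\langle F^g,F^g\rangle
\quad\text{whenever } gg'=g'g,
$$
then $D^2\le2(1-\epsilon)\delta$.
\end{proposition}

\begin{proof}
Blow up the nodes. The strict transform $\widetilde D$ is smooth, has
self-intersection $D^2-4\delta$, and meets each exceptional curve twice. A
meridian is central in the fundamental group of a punctured tubular
neighborhood of $\widetilde D$, so the $F^g$ define a filtration by local
subsystems there.

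At a node $p$ the local group is generated by two commuting meridians $g,g'$,
and it preserves $F^g$ and $F^{g'}$. Split these by commuting endomorphisms
$A_p,A'_p$. Along the exceptional curve we use the filtration
$c\mapsto\sum_{a+b\le c}F^g_a\cap F^{g'}_b$. It is preserved by the local
group and split by $A_p+A'_p$. The exceptional curve and its two points of
intersection with $\widetilde D$ contribute to (\ref{BG}) the amount
$$
-\tr\big((A_p+A'_p)^2\big)+2\tr\big(A_p(A_p+A'_p)\big)
+2\tr\big(A'_p(A_p+A'_p)\big)=\tr\big((A_p+A'_p)^2\big).
$$
This is at least $(2+2\epsilon)\langle F^g,F^g\rangle$. Hence
$D^2-4\delta+(2+2\epsilon)\delta\le0$.
\end{proof}

\begin{proposition}\label{allranks}
Let $r\ge2$ and assume (\ref{assumption}). If $\rho:\Gamma\to GL(r)$ has
irreducible symmetric square, then $\rho(\lambda)$ has only one eigenvalue.
\end{proposition}

\begin{proof}
Otherwise some eigenvalue has multiplicity $k\le r/2$. Put $q=r-k$. For a
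meridian $g\in\rho(\Gamma)$ write $\CC^r=P\oplus Q$, where $P$ is the
generalized eigenspace of this eigenvalue and $Q$ is the sum of the others.
Let $A_g$ act on the summands $\Sym^2P$, $P\otimes Q$, $\Sym^2Q$ of
$U=\Sym^2\CC^r$ by the scalars
$$
a=q(q+1),\qquad b=-(k+1)(q+1),\qquad c=k(k+1).
$$
Let $\mathfrak{gl}(r)$ act on $U$ by derivations. The linear form
$\xi\mapsto\tr(A_g\xi)$ is invariant under $GL(P)\times GL(Q)$. It vanishes on
the projectors onto $P$ and $Q$, because $ak(k+1)+bkq=0=bkq+cq(q+1)$.
Therefore it is zero. In particular $A_g$ is traceless.

Let $g'$ be a meridian commuting with $g$, with decomposition $P'\oplus Q'$.
Then $A_{g'}$ commutes with $A_g$. Modulo the image of $\mathfrak{gl}(r)$, it
equals $a-2b+c$ times the projector onto $\Sym^2P'$. Put $j=\dim(P\cap P')$
and $d=\dim(Q\cap P')=k-j$. Then
$$
2\tr(A_gA_{g'})=(a-2b+c)\big(aj(j+1)+2bjd+cd(d+1)\big).
$$
Dividing by the value for $g'=g$, we obtain
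\begin{align*}
\frac{\tr(A_gA_{g'})}{\tr(A_g^2)}
&=\frac{j(j+1)}{k(k+1)}-\frac{2jd}{kq}+\frac{d(d+1)}{q(q+1)}\\
&=\Big(\frac jk-\frac dq\Big)^2+\frac{j(k-j)}{k^2(k+1)}
+\frac{d(q-d)}{q^2(q+1)} .
\end{align*}
This is at least $\epsilon=2/(r(r-1))$. Indeed, for $d=0$ it is $1$, and for
$j=0$ it is $k(k+1)/(q(q+1))\ge\epsilon$. In the remaining cases
$1\le j,d\le k-1\le q-1$ and $r\ge4$, and the last two terms add up to at
least
$$
\frac{k-1}{k^2(k+1)}+\frac{q-1}{q^2(q+1)}
\ge\frac1{3k^2}+\frac1{3q^2}\ge\frac8{3r^2}\ge\epsilon .
$$
Now proposition \ref{inequality}, applied to the filtrations split by the
$A_g$, contradicts (\ref{assumption}).
\end{proof}

In rank three the condition on the symmetric square can be removed, with the
help of some classical plane geometry. A \emph{homology} is a diagonalizable
element of $GL(3)$ with exactly two distinct eigenvalues.

\begin{lemma}\label{plane}
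Let $G\subset GL(3)$ be an irreducible subgroup that preserves no triangle in
$\PP^2$, and suppose that $\Sym^2\CC^3$ is reducible. Then $G$ preserves a
smooth conic or a smooth cubic, and every homology in $G$ has order two in
$PGL(3)$.
\end{lemma}

\begin{proof}
By hypothesis, $G$ preserves no non-empty set of at most three points or of
at most three lines. Its Zariski closure is reductive, so there is an
invariant space of quadratic forms of dimension $1$, $2$ or $3$.

In dimension $1$ we have an invariant conic, which must be smooth. Dimension
$2$ is impossible. Indeed, either the pencil has between one and three
singular members, whose singular loci are permuted, or all its members are
singular and they share a line or a singular point. In dimension $3$ consider
the Jacobian determinant of the net. If it were zero, the net would map
$\PP^2$ to a curve of degree at least two. It would then consist of the pairs
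of lines through a point, and this point would be invariant. So the Jacobian
is an invariant cubic. It is smooth, since the singular locus of a singular
cubic is a line or a set of at most three points.

Let $\diag(\beta,1,1)$, $\beta\ne1$, preserve the smooth curve $f(x,y,z)=0$ of
degree $m\in\{2,3\}$ just found. Since $f(0,y,z)\neq0$, it fixes $f$. The
curve is not singular at $(1:0:0)$, so $f$ contains a monomial divisible by
$x^{m-1}$. Hence either $\beta=-1$, or $\beta^3=1$ and $f=cx^3+f(0,y,z)$. In
the second case the Hessian of $f$ would be an invariant triangle.
\end{proof}

\begin{proposition}\label{lowrank}
Let $r=2$ or $3$ and assume (\ref{assumption}). If $\rho:\Gamma\to GL(r)$ is
irreducible, then $\rho(N)$ is abelian.
\end{proposition}

\begin{proof}
Put $G=\rho(\Gamma)$. By lemma \ref{connected}(b) we may suppose that the
meridians are neither scalar nor regular. Then $r=3$, and they are multiples
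of transvections or homologies.

Suppose first that they have the form $g=\alpha(1+v\otimes\xi)$ with
$\xi(v)=0$. Filter $\CC^3$ by the flag $\CC v\subset\ker\xi\subset\CC^3$, with
weights $-1,0,1$. If $g$ commutes with $g'=\alpha(1+v'\otimes\xi')$, then
$\xi(v')\,v\otimes\xi'=\xi'(v)\,v'\otimes\xi$. So either $v,v'$ are
proportional, or they span both $\ker\xi$ and $\ker\xi'$. The two flags thus
share the line or the plane, and $\langle F^g,F^{g'}\rangle$ is $1$ or $2$.
Proposition \ref{inequality} with $\epsilon=\frac12$ gives $D^2\le\delta$,
contrary to (\ref{assumption}).

So the meridians are homologies. Suppose that $G$ preserves a triangle. It is
transitive on the vertices. A meridian cannot permute them cyclically, as it
is not regular. It cannot act as a transposition, by lemma
\ref{connected}(a) applied to $\mathfrak S_3$. Hence all meridians are
diagonal, and $\rho(N)$ is abelian.

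It remains to exclude the case where no triangle is preserved. By
proposition \ref{allranks} and lemma \ref{plane}, the image
$\overline G\subset PGL(3)$ then preserves a smooth cubic or conic, and its
meridians are involutions. There is more than one, since $G$ preserves no
line.

In the case of a cubic, $\overline G$ is finite. Take a flex as origin. A
meridian has fixed points on the cubic and permutes the flexes, so it acts as
$p\mapsto c-p$ with $3c=0$. The product of two distinct meridians has order
three, so they do not commute. This contradicts lemma \ref{connected}(a).

In the case of a conic, $\overline G\subset SO(3,\CC)=PGL(2)$. As it preserves
no point, line or triangle, it is $\mathfrak A_5$ or Zariski dense. The first
possibility contradicts lemma \ref{connected}(a): the involutions of
$\mathfrak A_5$ form five triples, and members of different triples do not
commute.

In the dense case let $U$ be the irreducible representation of dimension
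seven. A meridian $g$ lies in a unique maximal torus. This torus has weights
$m=-3,\dots,3$ on $U$, and $g$ acts by $(-1)^m$. Let $A_g$ act by $-2$ for
$m=0$, by $3$ for $m=\pm2$, and by $-1$ for odd $m$. Then $\tr A_g=0$ and
$\tr A_g^2=26$. A meridian $g'\ne g$ commuting with $g$ exchanges the weights
$\pm m$. It has trace $-1$, so it acts by $-1$ in weight zero. Thus $A_g$ and
$A_{g'}$ preserve the joint eigenspaces of $g$ and $g'$, with the following
eigenvalues:
$$
\begin{array}{c|cccc}
(g,g')&(1,1)&(1,-1)&(-1,1)&(-1,-1)\\ \hline
A_g&3&-2,\ 3&-1,\,-1&-1,\,-1\\
A_{g'}&3&-1,\,-1&-2,\ 3&-1,\,-1
\end{array}
$$
So they commute and $\tr(A_gA_{g'})=9$. Proposition \ref{inequality} with
$\epsilon=\frac9{26}$ gives $D^2\le\frac{17}{13}\delta$, again contrary to
(\ref{assumption}).
\end{proof}

\begin{theorem}\label{main}
Let $X$ have any dimension $n\ge2$, and assume (\ref{assumption}).
\begin{itemize}
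\item[(a)] Let $r=2$ or $3$, and let $\NS(X)$ be torsion-free. If $\Gamma$ has
an irreducible $GL(r)$ (resp.\ $U(r)$) representation, then $\pi_1(X)$ has an
irreducible $PGL(r)$ (resp.\ $PU(r)$) representation.
\item[(b)] For any $r\ge2$, every $U(r)$ representation of $\Gamma$ with
irreducible symmetric square descends to an irreducible $PU(r)$
representation of $\pi_1(X)$.
\end{itemize}
\end{theorem}

\begin{proof}
An irreducible $\rho$ with $\rho(\lambda)$ scalar descends to an irreducible
projective representation of $\pi_1(X)$. Since unitary matrices are
diagonalizable, (b) follows from proposition \ref{allranks}.

In (a), the normal subgroup $\rho(N)$ is abelian by proposition
\ref{lowrank}. Suppose that it is not scalar. By Clifford's theorem, $\CC^r$
is then a sum of $r$ distinct characters of $N$, permuted transitively by
$\pi_1(X)$. As $\mathfrak S_r$ is solvable, $H_1(X,\ZZ)\ne0$. The torsion
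subgroup of $H_1(X,\ZZ)$ is isomorphic to that of $\NS(X)$, and $b_1(X)$ is
even. So $\pi_1(X)$ surjects onto $\ZZ^2$. This group has an irreducible
$PU(r)$ representation, generated by a cyclic permutation matrix and
$\diag(1,\zeta,\dots,\zeta^{r-1})$, where $\zeta=e^{2\pi i/r}$.
\end{proof}

\section{Unitary representations of rank at least three}\label{examples}

Let $B$ be the fundamental group of the space of five-element subsets of
$\PP^1$. By \cite{F-V}, it is the quotient of Artin's braid group on
$\sigma_1,\dots,\sigma_4$ by the relation $J=1$, where
$J=\sigma_1\sigma_2\sigma_3\sigma_4^2\sigma_3\sigma_2\sigma_1$.

\begin{proposition}\label{surface}
There are a simply connected smooth projective surface $X$ with
$\Pic(X)\cong\ZZ$ and an irreducible nodal curve $D\subset X$ such that
$$
\pi_1(X-D)\cong B\qquad\text{and}\qquad D^2=\tfrac43\delta .
$$
\end{proposition}

We postpone the construction to section \ref{construction}. The rank three
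representation in the next lemma is well known: it comes from the Burau
representation at a fifth root of unity (cf.\ \cite{Jo}).

\begin{lemma}\label{braid}
The group $B$ has irreducible unitary representations of ranks $3$, $4$, $5$,
$6$ and $8$.
\end{lemma}

\begin{proof}
The quotient $\mathfrak S_5$ gives ranks $4$, $5$ and $6$.

Put $t=e^{2\pi i/5}$ and $\varphi=2\cos(\pi/5)$, the largest eigenvalue of the
path with four vertices. The $4\times4$ matrix with $1$ on the diagonal,
$-1/\varphi$ next to it and $0$ elsewhere is positive semidefinite. Its kernel
is spanned by a vector with positive entries. So it is the Gram matrix of
unit vectors $u_1,\dots,u_4\in\CC^3$, any three of which form a basis. Let
$p_i$ be the orthogonal projector onto $\CC u_i$. The operators
$s_i=1-(1+t)p_i$ are unitary. They satisfy the braid relations, because
$p_ip_j=0$ for $|i-j|>1$, $p_ip_{i\pm1}p_i=\varphi^{-2}p_i$ and
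$\varphi^{-2}=t/(1+t)^2$.

Since $u_3$ is orthogonal to neither $u_2$ nor $u_4$, the operators
$s_2,s_3,s_4$ act irreducibly. In Artin's group $J$ commutes with
$\sigma_2,\sigma_3,\sigma_4$, so it acts by a scalar of modulus one. Dividing
the $s_i$ by an eighth root of this scalar, we get an irreducible
representation of $B$ on $V=\CC^3$.

The generators act by homologies of order ten in $PGL(3)$. If such an element
preserves a triangle, it fixes the vertices. So $B$ preserves no triangle,
and $\Sym^2V$ is irreducible by lemma \ref{plane}. Then
$\dim\End_B(V\otimes V^*)=\dim\End_B(V\otimes V)=2$, so the traceless
endomorphisms of $V$ form an irreducible representation of rank $8$.
\end{proof}

Proposition \ref{surface} and lemma \ref{braid} disprove $(*_3)$. The step of
\cite{G-R} that fails is formula (2) there, for the second Chern character of
the Deligne extension $\mathcal E$. The residues $R'_p,R''_p$ along the two
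branches at a node $p$ are both conjugate to the general residue $R$, but
they need not be equal. On a surface, the formula of \cite[app.~B]{E-V}
becomes
$$
2\ch_2(\mathcal E)=\tr(R^2)\,D^2-\sum_p\tr\big((R'_p-R''_p)^2\big),
$$
and the last sum is missing in \cite{G-R}. In our example the meridians at a
node are conjugate to the pair $\sigma_1,\sigma_3$, so the sum is positive.
This issue does not arise for smooth $D$.

The remaining ranks come from simpler examples, in which $N$ is abelian. As
in the Godeaux--Serre construction \cite{Se}, all our surfaces are cut out of
singular quotients.

\begin{lemma}\label{cut}
Let $Z$ be a normal projective variety of dimension at least three with
$\Cl(Z)\otimes\QQ\cong\QQ$. Let $Z^\circ$ be a smooth open subset whose
complement has codimension at least three, with $\pi_1(Z^\circ)$ perfect. Let
$D^\circ\subset Z^\circ$ be an irreducible normal crossing divisor. Then there
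is a smooth projective surface $X\subset Z^\circ$, transverse to the strata
of $D^\circ$, such that $D=X\cap D^\circ$ is an irreducible nodal curve and
$$
\pi_1(X)=\pi_1(Z^\circ),\quad \pi_1(X-D)=\pi_1(Z^\circ-D^\circ),\quad
\Pic(X)\cong\ZZ .
$$
\end{lemma}

\begin{proof}
Cut $Z$ successively by very general hypersurfaces of degree at least six.
The resulting surface misses $Z-Z^\circ$, and the theorems of Bertini and
Lefschetz give everything except the last statement. For a normal projective
variety of dimension at least three, restriction to such a section is an
isomorphism on $\Cl\otimes\QQ$ (\cite[thm~1.1]{Ji}; see also \cite{R-S}). So
$\Pic(X)$ has rank one. It is finitely generated and torsion-free because
$H_1(X,\ZZ)=0$.
\end{proof}

\begin{theorem}\label{false}
For every $r\ge3$ there are a smooth projective surface $X$ with
$\Pic(X)\cong\ZZ$ and an irreducible nodal curve $D\subset X$ such that
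$\pi_1(X-D)$ has an irreducible $U(r)$ representation, while $\pi_1(X)$ has no
irreducible $PGL(r)$ representation. For $r=3,4,5,6,8$ one can take $X$ simply
connected and $D^2=\frac43\delta$.

Consequently, for $r\ge2$ the assertion $(*_r)$ holds if and only if $r=2$,
and for $r=3$ the inequality in theorem \ref{main} cannot be weakened to
$D^2\ge\frac43\delta$.
\end{theorem}

\begin{proof}
Theorem \ref{main} contains $(*_2)$. By proposition \ref{surface} and lemma
\ref{braid}, it remains to treat $r=7$ and $r\ge9$.

Let $Z=(\PP^3)^r/\mathfrak A_r$, and let $Z^\circ$ be the quotient of the
locus where the action is free. Its complement has codimension at least
three, $\pi_1(Z^\circ)=\mathfrak A_r$, and
$\Cl(Z)\otimes\QQ=(\QQ^r)^{\mathfrak A_r}\cong\QQ$. Fix a smooth quadric
$Q\subset\PP^3$, and let $D^\circ$ be the locus where some coordinate lies on
$Q$. This is an irreducible normal crossing divisor, and we apply lemma
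\ref{cut}. The $r$-th power of the connected double cover of $\PP^3-Q$ shows
that $\pi_1(X-D)$ surjects onto $\{\pm1\}^r\rtimes\mathfrak A_r$. This group
acts irreducibly on $\CC^r$ by signed permutation matrices.

We check that $\mathfrak A_r$ has no irreducible projective representation of
degree $r$. The character degrees of $\mathfrak A_7$ are
$1,6,10,14,15,21,35$. For $r\ge9$, those of $\mathfrak S_r$ are $1$, $r-1$ or
at least $r(r-3)/2$ \cite{R}, so those of $\mathfrak A_r$ are at most $r-1$ or
at least $r(r-3)/4>r$. This excludes linear representations. The Schur
multiplier has order $6$ for $r=7$ and order $2$ for $r\ge8$, and the class
of a projective representation of degree $r$ is killed by $r$. So only even
$r\ge10$ remain. For these, a projective representation with non-trivial
class has degree at least $2^{(r-2)/2}>r$ \cite{Sc}.
\end{proof}

\section{Proof of proposition \ref{surface}}\label{construction}

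The model is the moduli space of stable binary quintics. It is a compact
orbifold of Picard number one. Triple roots are unstable, so its discriminant
curve has nodes but no cusps. We must replace the orbifold by a smooth
surface. The usual method, a complete intersection in a projective bundle
(cf.\ \cite{K-V}), raises the Picard number. We use instead a finite cover
that removes the stabilizers and has no divisor classes of its own.

Put $\GG=SL(2)\times\CC^*$. Let $V=\CC^2$, with coordinates $x,y$, and let
$S_k$ be the space of forms of degree $k$ on $V$. An \emph{affine bundle} is a
torsor under a vector bundle. An open subset is \emph{big} if its complement
has codimension at least two.

\begin{lemma}\label{cover}
There are a representation $E$ of $\GG$ on which $\CC^*$ has positive weights,
a normal $\GG$-variety $C$, and a finite surjective equivariant map $C\to E$,
with the following properties.
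\begin{itemize}
\item[(a)] A big open subset $C_0$ of $C$ is an affine bundle over a big open
subset of an affine space.
\item[(b)] The singular locus of $C$ has codimension at least three.
\item[(c)] Let $g\in SL(2)$ have order $3$ or $5$. Over a general point of the
fixed space $E^g$, the map $C\to E$ is \'etale and $g$ has no fixed point in
the fiber.
\end{itemize}
\end{lemma}

\begin{proof}
Put $e=15$ and $M=S_{2e-1}^*$. For $\phi\in S_i$ and $\beta\in S_k^*$, define
$\phi\beta\in S_{k-i}^*$ by $\psi\mapsto\beta(\phi\psi)$. For $v\in V$ let
$\ell_v=\det(v,\cdot)\in S_1$. On $M\times V$, with points $(\mu,v)$, consider
the equivariant complex of trivial bundles
\begin{gather*}
S_{e-1}\stackrel{a}\longrightarrow S_e\oplus S_e^*
\stackrel{b}\longrightarrow S_{e-1}^*,\\
a(\phi)=(\ell_v\phi,\ \phi\mu),\qquad b(\alpha,\beta)=\alpha\mu-\ell_v\beta .
\end{gather*}
It has the shape of an instanton monad, built on Sylvester's catalecticant
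$\phi\mapsto\phi\mu$. The map $b$ is the transpose of $a$ for the standard
symplectic form on $S_e\oplus S_e^*$.

Let $\Sigma$ (resp.\ $\Sigma'$) be the set of $\mu$ for which
$\{\phi\in S_{e-1}:\phi\mu=0\}$ has dimension at least one (resp.\ two). The
pairs $([\phi],\mu)$ with $\phi\mu=0$ form a vector bundle of rank $e-1$ over
$\PP^{e-1}$, and $\dim M=2e$. So $\Sigma$ has codimension at least two, and
$\Sigma'$ at least three. The map $a$ is injective exactly at the points
outside $\Sigma\times0$. Put $K=\ker b$ and $\SF=K/\operatorname{im}a$. Then
$\SF$ is a vector bundle of rank two outside $\Sigma\times0$.

We grade $K$ and $\SF$ as follows: $(\alpha,\beta)$ has \emph{degree} $d$ if
$\alpha$ and $\beta$ are homogeneous in $v$ of degrees $d+1$ and $d$.
Evaluation at $v$ gives a section $\eta_0=(0,\operatorname{ev}_v)$ of $K$, of
degree $e$. Its image in $\SF$ vanishes at no point with $v\ne0$, because
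there $\ell_v\phi=0$ forces $\phi=0$.

\smallskip
\noindent\textbf{Claim.} Over $(M-\Sigma')\times V$, the sheaf $K$ is
generated in degrees at most one.
\smallskip

We work over the graded ring $\SO_{M,\mu_0}[x,y]$. If $\mu_0\notin\Sigma$,
the map $S_e\to S_{e-1}^*$, $\alpha\mapsto\alpha\mu$, is onto, and its kernel
is generated by one form $f_\mu$. Hence $K$ is free on $(f_\mu,0)$ and $e+1$
elements of degree zero. We also get an exact sequence
\begin{equation}\label{free}
0\to\SO\cdot(f_\mu,0)\to\SF\to\SO\to0,\qquad
(\alpha,\beta)\mapsto\beta(f_\mu),
\end{equation}
so $\SF$ is free on two generators, of degrees $-1$ and $0$.

Now let $\mu_0\in\Sigma-\Sigma'$, with $\phi_0\mu_0=0$ and $\phi_0\ne0$. The
map $\alpha\mapsto\alpha\mu_0$ has rank $e-1$. Its kernel is $\phi_0S_1$, and
its cokernel is given by evaluation at $\phi_0$. The functions
$v\mapsto\beta(\ell_v\phi_0)$ span all linear forms. So homogeneous row and
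column operations turn $b$ into the direct sum of an identity matrix of size
$e-1$ and a row
$$
(s,t,x,y,0,\dots,0),
$$
with $e-1$ zeros. Here $s,t$ are functions of $\mu$ vanishing at $\mu_0$.
Their differentials span the functionals $\mu\mapsto\mu(\ell\phi_0^2)$,
$\ell\in S_1$, and so are independent. Let $u$ be the column vector
$(s,t,x,y)$. By exactness of the Koszul complex,
\begin{equation}\label{koszul}
K=\SO^{e-1}\oplus\{\omega u:\ \omega\text{ a skew }4\times4\text{ matrix}\}.
\end{equation}
The first summand is generated in degree $0$, and the second in degrees
$-1,0,1$. This proves the claim.

\smallskip
There is a second grading on $K$: we give $(\alpha,\beta)$ the $\mu$-degree
$i$ if $\alpha$ and $\beta$ are homogeneous in $\mu$ of degrees $i-1$ and $i$.
The global sections of $K$ of degree at most one form a finite
$\CC[M]$-module. Choose a finite-dimensional, bigraded, $SL(2)$-stable space
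$E_1$ generating it, and put $E=M\times E_1$. Let $\CC^*$ act with weight $1$
on $M$, weight $w$ on $V$, and weight $w(e-d)-i$ on the part of $E_1$ of
degree $d$ and $\mu$-degree $i$. For large $w$ all these weights are positive.

Let $C_1\subset E\times V$ be the set of $(\mu,\eta,v)$ such that
$$
\mu\notin\Sigma',\qquad(\mu,v)\notin\Sigma\times0,\qquad
\eta_0+\eta\ \text{ vanishes at }(\mu,v)\text{ in }\SF .
$$
It is $\GG$-stable. By the claim it is an affine bundle over a big open subset
of $M\times V$, so it is smooth and irreducible. Let $C_0$ be its part with
$\mu\notin\Sigma$. In the local basis given by (\ref{free}), the components of
$\eta_0+\eta$ are polynomials in $v$ of degrees $e+1$ and $e$. Their leading
forms are the components of $\eta_0$, which have no common zero $v\ne0$.
Hence $C_0$ is finite and surjective over $(M-\Sigma)\times E_1$.

The characteristic polynomials of $x$ and $y$ for this map have coefficients
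that are regular on a big open subset of $E$, hence on $E$. So the closure
$\overline C$ of $C_1$ in $E\times V$ is finite over $E$. We define $C$ to be
the normalization of $\overline C$. Property (a) is now clear.

\smallskip
To prove (b), it suffices to show that $C$ is smooth over $(\mu_0,\eta,0)$
for every $\mu_0\in\Sigma-\Sigma'$ and general $\eta$. At $(\mu_0,0)$ the map
$a$ has rank $e-1$ and $u$ vanishes. So, near this point, $a$ surjects onto
the first summand of (\ref{koszul}), and
$$
\SF=\{\omega u\}/\SO\cdot\omega_0u
$$
for some skew matrix $\omega_0$. The entries of $\omega_0u$ generate the ideal
of maximal minors of $a$. This is also the ideal of maximal minors of $b$,
namely $(s,t,x,y)$. Therefore $\omega_0$ is invertible at $(\mu_0,0)$.

Represent $\eta_0+\eta$ by $\omega u$, with $\omega$ affine linear in $\eta$.
Since $E_1$ generates $\SF$, the value of $\omega$ at $(\mu_0,0)$ runs through
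all skew matrices modulo $\omega_0$ as $\eta$ varies. So for general $\eta$
the quadratic polynomial $\Pf(\omega-z\omega_0)$ has two simple roots there.
They extend to holomorphic functions $z_\pm$ on a neighborhood of
$(\mu_0,\eta,0)$ in $E\times V$. The matrices $\omega-z_\pm\omega_0$ have rank
exactly two, as the roots are simple. Because the entries of $u$ are part of
a coordinate system, the sets
$$
C_\pm=\{(\omega-z_\pm\omega_0)u=0\}
$$
are submanifolds of codimension two. A point with $u\ne0$ lies in $C_1$ if and
only if $\omega u$ is a multiple of $\omega_0u$, that is, if and only if it
lies in $C_+\cup C_-$. The locus $u=0$ has codimension four. Hence
$\overline C=C_+\cup C_-$ locally, and its normalization is smooth.

\smallskip
The conditions in (c) are open, so we need only one point of $E^g$ satisfying
them. We may take $g$ diagonal. Define $\mu_0$ by
$$
\mu_0(x^{22}y^7)=1,\qquad\mu_0(x^7y^{22})=-1,
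$$
and $\mu_0=0$ on the other monomials. It is $g$-invariant. The functionals
$x^iy^{14-i}\mu_0$ are non-zero and are supported on disjoint sets of
monomials, so $\mu_0\notin\Sigma$. We have $f_{\mu_0}=x^{15}+y^{15}$, which is
also invariant. By (\ref{free}), the restriction of $\SF$ to $\mu_0\times V$
has a $g$-invariant basis, in degrees $-1$ and $0$. By averaging, this basis
comes from two elements $\eta_1,\eta_2\in E_1^g$.

In this basis $\eta_0$ is a finite map $V\to\CC^2$. Its fiber over $(c_1,c_2)$
is the fiber of $C$ over $(\mu_0,-c_1\eta_1-c_2\eta_2)\in E^g$. For general
$(c_1,c_2)$ this fiber is reduced, so $C_0\to E$ is \'etale along it.
Moreover it misses $0$, the only fixed point of $g$ in $V$.
\end{proof}

We now turn to quintics. Let $W=S_5$, with $\CC^*$ acting by weight one, and
let $\Delta\subset W$ be the discriminant, an irreducible hypersurface. Let
$W^s$ be the set of non-zero forms whose roots have multiplicity at most two.
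This is both the stable and the semistable locus for $SL(2)$. In $W^s$ the
divisor $\Delta$ has normal crossings, with one branch for each double root.

Suppose that $1\ne g\in SL(2)$ fixes $q\in W^s$. Then $g$ has finite order,
and we diagonalize it. The weights on $W$ are $\pm1,\pm3,\pm5$. So either $g$
has order $3$ and $q$ lies in the $\GG$-orbit of $xy(x^3+y^3)$, or $g$ has
order $5$ and $q$ lies in that of $x^5+y^5$. Subgroups of $SL(2)$ of odd order
are cyclic, so the stabilizer of $q$ is generated by $g$. The open set
$W^f\subset W^s$ of forms with trivial stabilizer in $SL(2)$ is big in $W$.

Choose generators $\kappa_1,\dots,\kappa_m$ of the $\CC[W]^{SL(2)}$-module of
$SL(2)$-equivariant polynomial maps $W\to E$. We take $\kappa_i$ homogeneous
of degree $d_i$, with values in the subspace of $\CC^*$-weight $w_i$. The
$SL(2)$-orbit of $q\in W^s$ is closed, so the $\kappa_i(q)$ span the subspace
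of $E$ fixed by the stabilizer of $q$. After replacing the action of $\CC^*$
on $E$ and $C$ by a power, we have $w_i>d_i$ for all $i$. Let
$\AF=\CC^{m+3}$, with trivial action of $SL(2)$ and with $\CC^*$-weights
$w_1-d_1,\dots,w_m-d_m,1,1,1$. Then
$$
\kappa:W\times\AF\to E,\qquad\kappa(q,c)=\sum_{i=1}^m c_i\kappa_i(q),
$$
is $\GG$-equivariant.

The induced map $W^f\times\AF\to W^f\times E$ is a surjection of vector
bundles. So $T^f=(W^f\times\AF)\times_EC$ is an affine bundle over
$W^f\times C$; in particular it is normal and irreducible. Let $T$ be the
normalization of $W\times\AF$ in the function field of $T^f$. It is an affine
$\GG$-variety. It coincides with $(W\times\AF)\times_EC$ over $W^f\times\AF$,
and also near any $(q,c)$ such that $C\to E$ is \'etale over $\kappa(q,c)$.

Let $T^s\subset T$ be the preimage of $W^s$. The group $\GG$ acts properly on
it. Let $T^\circ\subset T^s$ be the open set where $T\to W$ is smooth and the
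stabilizer in $\GG$ is trivial.

\begin{lemma}\label{codim}
The complement of $T^\circ$ in $T^s$ has codimension at least three.
\end{lemma}

\begin{proof}
We discard the locus where the last three coordinates of $c$ vanish. The
stabilizer of a remaining point over $q$ is contained in the stabilizer of $q$
in $SL(2)$. Over $W^f$ it is therefore enough to remove the preimage of the
singular locus of $C$, and lemma \ref{cover}(b) applies. The set $W^s-W^f$ has
codimension two. For $q$ in this set, with stabilizer generated by $g$, and
for general $c$, the point $\kappa(q,c)$ is general in $E^g$. By lemma
\ref{cover}(c), all points of $T$ over $(q,c)$ lie in $T^\circ$.
\end{proof}

Put $Z=\Proj\CC[T]^{SL(2)}$. This is a normal projective variety, finite over
$\Proj(\CC[W]^{SL(2)}\otimes\CC[\AF])$. The ring $\CC[W]^{SL(2)}$ has dimension
three. So the locus in $Z$ where all its elements of positive degree vanish
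has codimension three. The complement of this locus is the geometric quotient
$T^s/\GG$. By lemma \ref{codim}, the complement of $Z^\circ=T^\circ/\GG$ in $Z$
has codimension at least three. The map $T^\circ\to Z^\circ$ is a principal
$\GG$-bundle, so $Z^\circ$ is smooth. Since $T^\circ\to W^s$ is smooth, the
preimage $\Delta^\circ$ of $\Delta$ descends to a normal crossing divisor
$D^\circ\subset Z^\circ$.

By lemma \ref{cover}(a), $T^\circ$ shares a big open subset with an iterated
affine bundle over $W^f\times\Omega$, where $\Omega$ is big in an affine
space, and this is compatible with the maps to $W$. It follows that $T^\circ$
is simply connected, has trivial Picard group and has only constant units.
It also follows that $\Delta^\circ$ is irreducible and that
$\pi_1(T^\circ-\Delta^\circ)=\pi_1(W-\Delta)$.

Hence $Z^\circ$ is simply connected and $D^\circ$ is irreducible. Every line
bundle on $Z^\circ$ comes from a character of $\GG$, so
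$\Cl(Z)\otimes\QQ\cong\QQ$. The group $\pi_1(Z^\circ-D^\circ)$ is the quotient
of $\pi_1(W-\Delta)$ by the image of $\pi_1(\GG)=\pi_1(\CC^*)$. As $\CC^*$ acts
on $W$ with weight one,
$$
\pi_1(Z^\circ-D^\circ)=\pi_1\big((W-\Delta)/\CC^*\big)=B .
$$
Lemma \ref{cut} now gives a simply connected surface $X$ with
$\Pic(X)\cong\ZZ$, and an irreducible nodal curve $D$ with $\pi_1(X-D)=B$.

It remains to compute $D^2$. By construction $X$ carries a $\PP^1$-bundle with
a divisor of degree five on the fibers, without triple points. Let
$f:Y\to X$ be the $\mathfrak S_5$-cover that orders the five points. Locally it
is obtained by taking square roots of the equations of the branches of $D$.
So $Y$ is smooth and $f^*D=2\sum_{i<j}R_{ij}$, where $R_{ij}$ is the curve on
which the points $i$ and $j$ coincide.

Two distinct curves $R_{ij}$ meet only if their pairs of indices are disjoint,
and then they meet transversally. There are $120/4=30$ intersection points
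over each node, and $15$ pairs of such curves, permuted transitively. So
$R_{12}R_{34}=2\delta$. A cross-ratio of the first four points has divisor
$R_{12}+R_{34}-R_{13}-R_{24}$. Intersecting it with $R_{12}$ gives
$R_{12}^2=-2\delta$. Therefore
$$
120\,D^2=(f^*D)^2=4\,(-10\cdot2\delta+30\cdot2\delta)=160\,\delta ,
$$
that is, $D^2=\frac43\delta$. Proposition \ref{surface} is proved. \qed

\end{document}
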